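\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\up}{\widehat{u_+}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Critical homogeneous NLS]{Nonexistence of scattering states with an arbitrary phase correction for nonlinear Schr\"odinger equations with critical homogeneous nonlinearity}
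\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation with a continuous nonlinearity, homogeneous of degree $1+2/d$, whose Fourier coefficients on the unit circle are $g_n$. We show that if a solution decays at the linear rate and its modulus approaches that of a nonzero free wave, then $g_0=0$ and $g_1\in\R$. Nothing is assumed on the phase. The proof rests on a rigidity theorem: a unimodular free solution with half a derivative is a plane wave. For logarithmic phase corrections and $d\ge2$, we reach the same conclusion, and identify the correction, from $L^2$ convergence alone and for all $L^2$ final data.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{NLS}\tag{NLS}
 i\pa_t u+\Delta u=F(u),\qquad (t,x)\in\R^{1+d}.
\end{equation}
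Throughout, $p=1+2/d$, and $F:\C\to\C$ is continuous with $F(\mu z)=\mu^pF(z)$ for $\mu>0$. We put
\[
 g_n=\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta})e^{-in\theta}\,d\theta .
\]
Thus $g_0$ and $g_1$ are the coefficients of $|u|^p$ and $|u|^{p-1}u$ in the Fourier expansion of $F$. For $u_+\in L^2(\R^d)$ and a real function $\phi$, consider the profile
\[
 V_\phi(t,x)=(2it)^{-\frac d2}e^{i\frac{|x|^2}{4t}}e^{i\phi(t,\frac x{2t})}\,\up\Big(\frac x{2t}\Big).
\]
We write $V_\lambda$ when $\phi(t,y)=-\lambda|\up(y)|^{2/d}\log t$ with $\lambda\in\R$.

When $g_0=0$, $g_1\in\R$ and $d\le3$, solutions with a logarithmically corrected profile were constructed by Masaki and Miyazaki \cite{MM1} and by Masaki, Miyazaki and Uriya \cite{MMU}, under a summability condition on $\{g_n\}$. In the opposite direction, Masaki and Miyazaki \cite[Theorem 1.2]{MM2} extended results of Shimomura and Tsutsumi \cite{Sh,ST} as follows. Suppose that $g_0\ne0$, $\{g_n\}\in\ell^1$, $\langle x\rangle^{d/(d+2)}u_+\in L^2$, and
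\begin{gather}
 \lim_{t\to\infty}\norm{u(t)-V_\lambda(t)}_{L^2}=0,\label{conv}\\
 \lim_{t\to\infty}t^{\frac1{2p}}\norm{u-V_\lambda}_{L^{2p}([t,\infty)\times\R^d)}=0.\label{rate}
\end{gather}
Then $u_+=0$. They also treat $V_\phi$, provided that $e^{in(t|y|^2+\phi(t,y))}$ tends weakly to zero as $t\to\infty$ for every $n\neq0$ \cite[Theorem 3.5]{MM2}.

More recently, Miyazaki and Sobajima \cite{MS} excluded asymptotically free solutions for all powers below the Strauss exponent; see also \cite{GMT}. They assume weighted initial data and the coercivity $\Re(\bar cF(z))\ge |z|^p$ for some $c\in\C$. At the critical power they need only $L^2$ convergence if $d\ge2$, and a rate similar to \eqref{rate} if $d=1$. The gauge invariant case goes back to Strauss \cite{St} and Barab \cite{B}; see Murphy and Nakanishi \cite{MN} for its present form.

Here we remove the condition on the phase. Separately, we remove \eqref{rate} for $d\ge2$. Neither result needs a weight on $u_+$, summability of $\{g_n\}$, or a sign condition on $F$.

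\subsection{Arbitrary phase corrections}

\begin{definition}[Solution]
A solution is a function $u\in C([T_0,\infty);L^2(\R^d))$, for some $T_0$, which belongs to $L^p_\loc((T_0,\infty)\times\R^d)$ and satisfies \eqref{NLS} in the sense of distributions.
\end{definition}

The modulus of $V_\phi$ is
\[
 \rho(t,x)=(2t)^{-\frac d2}\Big|\up\Big(\frac x{2t}\Big)\Big| .
\]
Hence $\norm{u(t)-V_\phi(t)}_{L^2}\to0$ for some measurable $\phi$ if and only if
\begin{equation}\label{mod}
 \lim_{t\to\infty}\big\lVert\,|u(t)|-\rho(t)\big\rVert_{L^2}=0 .
\end{equation}

\begin{theorem}[No modified scattering with any phase]\label{thm:phase}
Let $d\ge1$. Suppose that a solution $u$ satisfies \eqref{mod} for some $u_+\in L^2\setminus\{0\}$, and that
\begin{equation}\label{decay}
 \limsup_{T\to\infty}T^{\frac1{2p}}\norm{u}_{L^{2p}([T,2T]\times\R^d)}<\infty .
\end{equation}
Then $g_0=0$ and $g_1\in\R$.
\end{theorem}

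\begin{remark}
The bound \eqref{decay} is the decay rate of $\rho$ when $\up\in L^{2p}$. By the Sobolev embedding, it follows from the hypotheses of \cite[Theorems 1.2 and 3.5]{MM2}, so Theorem \ref{thm:phase} contains both results. The conclusion is exactly the condition on $g_0,g_1$ under which solutions are constructed in \cite{MM1,MMU}.
\end{remark}

\begin{remark}
There is a concrete reason to leave the phase free. For the defocusing cubic equation on the line, Chen \cite{Ch} proves that every $L^2$ solution satisfies \eqref{mod}, while convergence to a fixed logarithmically corrected Fourier profile can fail.
\end{remark}

What replaces a hypothesis on the phase is the following property of the linear equation.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $v\in L^2_\loc(\R;H^{1/2}_\loc(\R^d))$ satisfy $i\pa_tv+\Delta v=0$ and $|v|=1$ a.e.\ in $\R^{1+d}$. Then $v=ce^{i(\xi\cdot x-|\xi|^2t)}$ for some $\xi\in\R^d$ and $|c|=1$.
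\end{theorem}

For smooth $v$ this is an elementary consequence of the equations for the phase. The point is that half a derivative suffices, because this is what local smoothing provides.

\subsection{Convergence in $L^2$ alone}

\begin{theorem}[Logarithmic corrections]\label{thm:log}
Suppose that a solution $u$ satisfies \eqref{conv} for some $u_+\in L^2\setminus\{0\}$ and $\lambda\in\R$. If $d=1$, suppose also that
\begin{equation}\label{oneD}
 \liminf_{T\to\infty}T^{\frac q2-2}\int_T^{2T}\norm{u(t)}_{L^q}^q\,dt<\infty\quad\text{for some }q>3.
\end{equation}
Then $g_0=0$ and $g_1=2\lambda$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{MM2} give \eqref{oneD} with $q=6$. The case $\lambda=0$ of Theorem \ref{thm:log} contains \cite[Theorem 1.7]{MM2}, which excludes scattering when $g_0=0$ and $g_1\ne0$. The formulas displayed in the arXiv versions of \cite{MM1,MM2} have $\lambda=g_1$. With the present normalization the coefficient is $g_1/2$, as \eqref{eq:w} below shows.
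\end{remark}

If $F$ takes values in a half-plane, the auxiliary bounds can be dropped.

\begin{theorem}[One-sided nonlinearities]\label{thm:side}
Let $d\ge1$ and $u_+\in L^2$. Suppose that $\Re(\bar cF)$ is nonnegative and not identically zero for some $|c|=1$.
\begin{enumerate}
\item[(i)] If a solution satisfies \eqref{conv}, then $u_+=0$.
\item[(ii)] If $\Re(\bar cF(z))>0$ for all $z\ne0$ and a solution satisfies \eqref{mod}, then $u_+=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
One would like to know that \eqref{mod} alone forces $u_+=0$ whenever $g_0\neq0$. We prove this only for the nonlinearities in Theorem \ref{thm:side}(ii). For general $F$ we do not know whether \eqref{decay} or \eqref{oneD} can be omitted. In one dimension the $L^2$ norm does not control $F(u)$ in $L^1_\loc$, and the same difficulty is noted in \cite{MN} for gauge invariant powers.
\end{remark}

Section 2 reduces Theorem \ref{thm:phase} to two lemmas. These and Theorem \ref{thm:rigid} are proved in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm:log} and \ref{thm:side}.

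\section{Outline of the proof of Theorem \ref{thm:phase}}

Let $\Omega=(0,\infty)\times\R^d$, with points $Z=(t,x)$. For small $h>0$ set $u_h(t,x)=h^{-d/2}u(t/h,x/h)$. Then
\begin{equation}\label{eq:uh}
 i\pa_tu_h+h\Delta u_h=F(u_h).
\end{equation}
The function $\rho$ is invariant under this scaling. Thus \eqref{mod} and \eqref{decay} give, for each compact interval $I\subset(0,\infty)$ and as $h\to0$,
\begin{gather}
 \sup_{t\in I}\big\lVert\,|u_h(t)|-\rho(t)\big\rVert_{L^2}\to0,\label{h1}\\
 \norm{u_h}_{L^{2p}(I\times\R^d)}+\norm{F(u_h)}_{L^2(I\times\R^d)}=O(1).\label{h2}
\end{gather}
In particular $\rho\in L^{2p}(I\times\R^d)$, and $u_h$ satisfies Duhamel's formula and the usual identity for the $L^2$ norm. We increase $T_0$ so that $u\in L^{2p}([T_0,T]\times\R^d)$ for all $T$, and put $u=0$ for $t<T_0$.

We examine $u_h$ near each point $Z$ at scale $h$, through
\[
 v^h_Z(\zeta)=u_h(Z+h\zeta),\qquad \zeta=(\tau,y)\in\R^{1+d}.
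\]
We regard $v_Z^h$ as an element of the Polish space $X=L^{p+1}_\loc(\R^{1+d})$. Describing small scale patterns by a Young measure on a function space is an idea of Alberti and M\"uller \cite{AM}.

Let $\G$ be one of the maps
\begin{equation}\label{list}
 v\mapsto\quad v,\quad F(v),\quad \bar vF(v),\quad |k*v|^2,\quad \overline{k*v}\;k*F(v),
\end{equation}
where $k\in C_c^\infty(\R^d)$ and the convolution is in $y$. These maps are continuous from $X$ to $L^1_\loc$ and commute with translations. Define $\G_h(Z)=\G(u_h(h\,\cdot))(Z/h)$, so that
\[
 \G_h(Z+h\zeta)=\G(v_Z^h)(\zeta).
\]
Let $B_L$ be the ball of radius $L$ about the origin of $\R^{1+d}$, and let $\M[f]$ be the limit as $L\to\infty$ of the average of $f$ over $B_L$.

\begin{lemma}\label{lem:young}
There are a sequence $h\to0$ and a measurable family $(\nu_Z)_{Z\in\Omega}$ of probability measures on $X$ with the following properties. For a.e.\ $Z$, the measure $\nu_Z$ is carried by the plane waves
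\begin{equation}\label{pw}
 v=ce^{i(\xi\cdot y-|\xi|^2\tau)},\qquad |c|=\rho(Z),\quad \xi\in\R^d.
\end{equation}
For every $\G$ in \eqref{list},
\begin{equation}\label{limit}
 \G_h\to\int\M[\G(v)]\,d\nu_Z(v)\quad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:zero}
For a.e.\ $Z$ with $\rho(Z)>0$, we have $\nu_Z(\{\xi=0\})=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The argument of a plane wave \eqref{pw} with $\xi\ne0$ is equidistributed. Hence
\[
 \M[v]=0,\qquad \M[F(v)]=g_0\rho^p,\qquad \M[\bar vF(v)]=g_1\rho^{p+1}.
\]
By the two lemmas, these are the limits in $\mathcal D'(\Omega)$ of $u_h$, $F(u_h)$ and $\overline{u_h}F(u_h)$. Letting $h\to0$ in \eqref{eq:uh}, we get $g_0\rho^p=0$. Thus $g_0=0$.

Next take a nonzero $\eta\in C_c^\infty(0,\infty)$ with $\eta\ge0$. We have
\[
 -\int\eta'(t)\norm{u_h(t)}_{L^2}^2\,dt=2\Im\iint\eta\,\overline{u_h}F(u_h)\,dxdt .
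\]
The left side tends to $-\norm{u_+}_{L^2}^2\int\eta'=0$. By \eqref{h1}, \eqref{h2} and the Cauchy--Schwarz inequality, the contribution of $|x|>L$ to the right side is small for large $L$ and small $h$. So the right side tends to $2\Im g_1\iint\eta\rho^{p+1}$, and $\Im g_1=0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:phase}}

\subsection{Angular derivatives}
We write $z=s+it$ with $s>0$. The next lemma is a local form of a classical criterion for inner functions (cf.\ Ahern and Clark \cite{AC} and Ahern \cite{A}). We include a proof.

\begin{lemma}\label{lem:inner}
Let $f$ be holomorphic on $\{\Re z>0\}$, with $|f|\le1$ and $|f(s+it)|\to1$ as $s\to0$ for a.e.\ $t$. Suppose that for every bounded interval $I$,
\[
 \int_I\int_0^1\big(1-|f(s+it)|^2\big)s^{-\frac32}\,dsdt<\infty .
\]
Then, for a.e.\ $t$, we have $1-|f(s+it)|^2=O(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
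For a dyadic interval $J$ let $W_J=\{s+it:\ |J|\le s\le2|J|,\ t\in J\}$. Let $\mathcal J$ be the family of those $J$ with $|J|\le1/2$ for which $|f|\le1/2$ somewhere in $W_J$. By the Schwarz--Pick lemma, $1-|f|^2$ is bounded below by a positive absolute constant on such $W_J$. The hypothesis therefore gives
\[
 \sum_{J\in\mathcal J,\ J\subset I}|J|^{1/2}<\infty\quad\text{for every bounded }I.
\]
Let $J^*$ be the $|J|^{1/2}$-neighborhood of $J$. Then
\[
 |J^*|\le3|J|^{1/2},\qquad \int_{\R\setminus J^*}\int_J\frac{dt'\,dt}{(t-t')^2}\le2|J|^{1/2}.
\]
Put $E_\delta=\bigcup\{J\in\mathcal J:|J|\le\delta\}$. By the first bound and the Borel--Cantelli lemma, a.e.\ $t_0$ lies in only finitely many of the sets $J^*$, $J\in\mathcal J$. Together with the second bound, this shows that for a.e.\ $t_0$ there is $\delta\in(0,1/2)$ with
\begin{equation}\label{marc}
 \int_{E_\delta}\frac{dt'}{(t_0-t')^2}<\infty .
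\end{equation}
(The part $|t_0-t'|>1$ of this integral is always finite.)

Fix such $t_0$ and $\delta$, and consider the positive harmonic function
\[
 H(s+it)=C\Big(\frac s\delta+\int_{E_\delta}\frac{s\,dt'}{s^2+(t-t')^2}\Big).
\]
A point where $|f|\le1/2$ either has $s\ge\delta$ or lies in some $W_J$ with $J\subset E_\delta$. So, for $C$ large, $H\ge1$ at all such points. The function
\[
 \big(\min\{-\log|f|,\log2\}-H\big)^+
\]
then vanishes near $\{|f|\le1/2\}$, and elsewhere it is the positive part of a harmonic function. It is thus bounded and subharmonic, and it tends to zero as $s\to0$ for a.e.\ $t$. Hence it vanishes identically. Finally $H(s+it_0)=O(s)$ by \eqref{marc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
We use three classical results. For the first two, see \cite{P}.
\begin{itemize}
\item (Julia--Carath\'eodory) If $f$ is holomorphic on $\{\Re z>0\}$, $|f|\le1$, and $1-|f(s+it)|^2=O(s)$ for a given $t$, then there are $|c|=1$ and $\omega\ge0$ such that $f\to c$, $f'\to-\omega c$ and $(1-|f|^2)/(2\Re z)\to\omega$ as $z\to it$ nontangentially.
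\item (Luzin--Privalov) A holomorphic function on $\{\Re z>0\}$ with nontangential limit zero on a set of positive measure vanishes identically.
\item (Calder\'on--Zygmund \cite{CZ}) Let $f\in L^2_\loc(\R^d)$. If
\[
 \int_{|r|<\eps}|f(x+r)-f(x)|^2dr=O(\eps^{d+2})\quad(\eps\to0)
\]
at each $x$ in a measurable set, then at a.e.\ such $x$ there is $b\in\C^d$ with $\int_{|r|<\eps}|f(x+r)-f(x)-b\cdot r|^2dr=o(\eps^{d+2})$.
\end{itemize}

\begin{proof}
\emph{Step 1: extension to complex time.} Let $G_s(r)=(4\pi s)^{-d/2}e^{-|r|^2/4s}$ and
\begin{equation}\label{ext}
 \Theta(s+it,x)=(G_s*v(t))(x).
\end{equation}
All derivatives of $\Theta$ in $(s,x)$ are locally bounded, $\pa_s\Theta=\Delta\Theta$, and $\pa_t\Theta=i\Delta\Theta$. So $\Theta$ has a smooth representative, which is holomorphic in $z$ and satisfies $\pa_z\Theta=\Delta\Theta$ and $|\Theta|\le1$. For a.e.\ $t$, formula \eqref{ext} holds for all $(s,x)$, $|v(t)|=1$ a.e., and $\Theta(s+it,x)\to v(t,x)$ for a.e.\ $x$. Call such $t$ good.

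For good $t$, the defect $D=1-|\Theta|^2$ is a variance:
\begin{equation}\label{var}
\begin{aligned}
 D(s+it,x)&=\int G_s(r)|v(t,x+r)-\Theta(s+it,x)|^2dr\\
 &\le\int G_s(r)|v(t,x+r)-v(t,x)|^2dr .
\end{aligned}
\end{equation}
Also $\nabla\Theta=\int\frac r{2s}G_s(r)(v(t,x+r)-\Theta)\,dr$, so that
\begin{equation}\label{grad}
 |\nabla\Theta|^2\le CD/s.
\end{equation}
By continuity \eqref{grad} holds for all $t$.

Since $\int_0^1G_s(r)s^{-3/2}ds\le C|r|^{-d-1}$, the regularity and boundedness of $v$ show that $\int_0^1Ds^{-3/2}ds$ is locally integrable in $(t,x)$. Thus Lemma \ref{lem:inner} applies to $\Theta(\cdot,x)$ for a.e.\ $x$. By the Julia--Carath\'eodory theorem, for a.e.\ $(t,x)$ there is $\omega\ge0$ such that
\begin{equation}\label{JC}
 \Theta\to v(t,x),\qquad \pa_z\Theta\to-\omega v(t,x),\qquad \frac{D}{2\Re z}\to\omega
\end{equation}
as $z\to it$ nontangentially.

\emph{Step 2: a differential identity.} We claim that
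\[
 \mathcal E:=\Theta\,\pa_z\Theta-\sum_{j=1}^d(\pa_j\Theta)^2
\]
vanishes identically. At a point where \eqref{JC} holds we have $\Theta(s+it,x)-v(t,x)=O(s)$. The equality in \eqref{var}, with $s=\eps^2$, then verifies the hypothesis of the Calder\'on--Zygmund theorem for $v(t)$ at $x$. Hence, for a.e.\ $t$ and a.e.\ $x$,
\[
 v(t,x+r)=v(t,x)+b\cdot r+e(r),\qquad \int G_s(r)|e(r)|^2dr=o(s).
\]
Here we passed from balls to Gaussian weights using the boundedness of $v$. Because $|v|=1$, we must have $b=i\xi v(t,x)$ with $\xi\in\R^d$. Inserting the expansion into \eqref{var} and the formula for $\nabla\Theta$, we find
\[
 D(s+it,x)=2s|\xi|^2+o(s),\qquad \nabla\Theta(s+it,x)\to i\xi v(t,x).
\]
Thus $\omega=|\xi|^2$, and $\mathcal E(s+it,x)\to(-\omega+|\xi|^2)v(t,x)^2=0$ as $s\to0$.

By \eqref{grad} and \eqref{JC}, the holomorphic function $\mathcal E(\cdot,x)$ is bounded near $it$ in every nontangential cone. By Montel's theorem, its limit zero is therefore nontangential. The Luzin--Privalov theorem gives $\mathcal E(\cdot,x)\equiv0$ for a.e.\ $x$, and the claim follows by continuity.

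\emph{Step 3: a functional equation.} The identity $\mathcal E=0$ says that $\pa_s(\Theta^2)=\frac12\Delta(\Theta^2)$. Fix a good time $t_0$ and let $f=v(t_0)$. Uniqueness of bounded solutions of the heat equation yields
\[
 (G_s*f)^2=G_{s/2}*(f^2).
\]
Since $G_s(x-m-\frac r2)G_s(x-m+\frac r2)=G_{s/2}(x-m)G_{2s}(r)$, and convolution with a Gaussian is injective on $L^\infty$, we obtain for a fixed $s$
\[
 \int G_{2s}(r)f\Big(m+\frac r2\Big)f\Big(m-\frac r2\Big)dr=f(m)^2\quad\text{for a.e.\ }m.
\]
An average of unimodular numbers is unimodular only if they coincide. Therefore
\[
 f(y)f(y')=f\Big(\frac{y+y'}2\Big)^2\quad\text{for a.e.\ }(y,y').
\]
Integrating against a test function $\chi(y')$ with $\int\chi f\neq0$ shows that $f$ is smooth. Then $f=e^{i\theta}$ with $\theta(y)+\theta(y')=2\theta(\frac{y+y'}2)$, so $\theta$ is affine and $f=ce^{i\xi\cdot x}$. It follows that $\Theta=ce^{i\xi\cdot x-(z-it_0)|\xi|^2}$ for $\Im z=t_0$, and hence for all $z$. Letting $s\to0$ finishes the proof.
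\end{proof}

\subsection{Proof of Lemma \ref{lem:young}}
\begin{proof}
We start from the local smoothing estimate (see \cite{KPV})
\[
 \int_\R\int_{|x|\le L}|e^{it\Delta}f|^2dxdt\le CL\int|\xi|^{-1}|\widehat f(\xi)|^2d\xi .
\]
Apply it to $f(\cdot+hr)-f$, rescale time, and use
\[
 \int_{\R^d}|e^{ihr\cdot\xi}-1|^2|r|^{-d-1}dr=Ch|\xi|.
\]
This gives, with $C$ independent of $h$,
\[
 \int_\R\int_{|x|\le L}\int_{\R^d}\frac{|e^{iht\Delta}f(x+hr)-e^{iht\Delta}f(x)|^2}{|r|^{d+1}}\,drdxdt\le CL\norm f_{L^2}^2 .
\]
Duhamel's formula, Minkowski's inequality, \eqref{h1} and \eqref{h2} now imply, for each compact $Q\subset\Omega$,
\begin{equation}\label{smooth}
 \int_Q\int_{\R^d}\frac{|u_h(t,x+hr)-u_h(t,x)|^2}{|r|^{d+1}}\,drdZ=O(1).
\end{equation}

Let $\mathcal L=i\pa_\tau+\Delta_y$, and define a lower semicontinuous functional on $X$ by
\[
 N_L(v)=\int_{B_L}\Big(|v|^{2p}+|\mathcal Lv|^2+\int_{|r|\le1}\frac{|v(\tau,y+r)-v(\tau,y)|^2}{|r|^{d+1}}dr\Big)d\zeta .
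\]
For $Z\in Q$ and small $h$ we have $\mathcal Lv^h_Z=hF(v^h_Z)$ on $B_L$. By Fubini's theorem, \eqref{h1}, \eqref{h2}, \eqref{smooth} and the continuity of translations in $L^2_\loc$,
\begin{equation}\label{three}
\begin{gathered}
 \int_QN_L(v^h_Z)\,dZ=O(1),\\
 \int_Q\Big(\norm{\mathcal Lv_Z^h}_{L^2(B_L)}^2+\big\lVert\,|v^h_Z|-\rho(Z)\big\rVert_{L^2(B_L)}^2\Big)dZ\to0 .
\end{gathered}
\end{equation}
A bound on $N_{L+2}(v)$ controls a smooth cutoff of $v$ in $L^2_\tau H^{1/2}_y$ and its time derivative in $L^2_\tau H^{-2}_y$. By the Aubin--Lions lemma, the sublevel sets of $N_{L+2}$ restrict to relatively compact subsets of $L^2(B_L)$. The same holds in $L^{p+1}(B_L)$, since $2<p+1<2p$. Thus, along any sequence $h\to0$, the maps $Z\mapsto v^h_Z$ are tight on each $Q$.

By Prokhorov's theorem for Young measures \cite{CRV}, a subsequence generates a family $(\nu_Z)$ with
\begin{equation}\label{lsc}
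 \int_Q\int\Lambda(Z,v)\,d\nu_Z(v)dZ\le\liminf_{h\to0}\int_Q\Lambda(Z,v^h_Z)\,dZ
\end{equation}
for every measurable $\Lambda\ge0$ that is lower semicontinuous in $v$. If $\Lambda$ is complex valued and continuous in $v$, and $\Lambda(Z,v_Z^h)$ is uniformly integrable, then the integrals on the right converge to the one on the left.

By \eqref{three} and \eqref{lsc}, for a.e.\ $Z$ and $\nu_Z$-a.e.\ $v$ we have $\mathcal Lv=0$, $|v|=\rho(Z)$ a.e., and $N_L(v)<\infty$ for all $L$. Theorem \ref{thm:rigid} shows that $v$ has the form \eqref{pw}.

It remains to prove \eqref{limit}. By \eqref{h2}, $\G_h$ is bounded in $L^{2p/(p+1)}_\loc(\Omega)$, and this exponent exceeds one. For $\chi\in C_c^\infty(\Omega)$ and fixed $L$, we therefore have
\begin{align*}
 \int\chi\,\G_h\,dZ&=\int\chi(Z)\frac1{|B_L|}\int_{B_L}\G(v^h_Z)\,d\zeta\,dZ+o(1)\\
 &\to\int\chi(Z)\int\frac1{|B_L|}\int_{B_L}\G(v)\,d\zeta\,d\nu_Z(v)\,dZ .
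\end{align*}
The innermost average is bounded by $C(1+\rho(Z)^{p+1})$. Letting $L\to\infty$ gives \eqref{limit}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:zero}}
The mass at frequency zero does not move, and at $t=0$ there is none away from the origin. We turn this into a Gronwall argument.

\begin{proof}
Take an even $k\in C_c^\infty(\R^d)$ with $k\ge0$ and $\int k=1$. Put $k_\delta=\delta^dk(\delta\,\cdot)$ and $m(\xi)=\int k(y)e^{-iy\cdot\xi}dy$. The function $S=k_{\delta/h}*u_h$ satisfies
\[
 \pa_t|S|^2+2h\,\nabla\cdot\Im(\bar S\nabla S)=2\Im\big(\bar S\;k_{\delta/h}*F(u_h)\big),
\]
and $\norm{h\nabla S(t)}_{L^2}\le C\delta\norm{u_h(t)}_{L^2}$. The functions $|S|^2$ and $\bar S\,k_{\delta/h}*F(u_h)$ are the $\G_h$ associated with the last two maps in \eqref{list}, with kernel $k_\delta$. For a plane wave \eqref{pw} we have
\[
 k_\delta*v=m(\xi/\delta)v,\qquad |k_\delta*F(v)|\le C\rho(Z)^p.
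\]
Hence \eqref{limit} gives, for $\chi\in C_c^\infty(\Omega)$,
\[
 \Big|\int\pa_t\chi\,\rho^2\int m(\xi/\delta)^2d\nu_Z\,dZ\Big|\le C_\chi\delta+C\int|\chi|\rho^{p+1}\int|m(\xi/\delta)|\,d\nu_Z\,dZ ,
\]
where $C$ depends only on $F$.

Let $\mu(Z)=\rho(Z)^2\nu_Z(\{\xi=0\})$, with $\mu=0$ where $\rho=0$. As $\delta\to0$, $m(\xi/\delta)$ tends boundedly to the indicator of $\{\xi=0\}$. Therefore
\[
 \Big|\int\mu\,\pa_t\chi\,dZ\Big|\le C\int|\chi|\rho^{p-1}\mu\,dZ .
\]
Consequently, for a.e.\ $x$, the function $\mu(\cdot,x)$ agrees a.e.\ with a locally absolutely continuous function satisfying $|\pa_t\mu|\le C\rho^{p-1}\mu$. Moreover, for a.e.\ $x$,
\[
 \int_0^\infty\rho(t,x)^2\,\frac{dt}t=|x|^{-d}\int_0^\infty\Big|\up\Big(r\frac x{|x|}\Big)\Big|^2r^{d-1}dr<\infty .
\]
Since $\mu\le\rho^2$, this implies $\liminf_{t\to0}\mu(t,x)=0$. Since $p-1\le2$, it also implies $\int_0^T\rho(t,x)^{p-1}dt<\infty$ for every $T$. Gronwall's inequality yields $\mu=0$.
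\end{proof}

\section{Proof of Theorem \ref{thm:log}}

Let $\vartheta_h(t,y)=t|y|^2/h-d\pi/4$, and define $w_h$ by
\[
 u_h(t,2ty)=(2t)^{-\frac d2}e^{i\vartheta_h(t,y)}w_h(t,y).
\]
Equation \eqref{eq:uh} becomes
\begin{equation}\label{eq:w}
 i\pa_tw_h+\frac h{4t^2}\Delta w_h=\frac1{2t}e^{-i\vartheta_h}F(e^{i\vartheta_h}w_h).
\end{equation}
Put $A=|\up|$, $a=A^{2/d}$ and $f_h=h^{i\lambda a}\up$. The profile $V_\lambda$ corresponds to
\[
 W_h(t,y)=f_h(y)\,t^{-i\lambda a(y)},
\]
and \eqref{conv} gives $w_h-W_h\to0$ in $L^2((1,2)\times\R^d)$. We prove a statement which is local in $y$ and uses only a sequence of times.

\begin{proposition}\label{prop:local}
Let $B\subset\R^d$ be an open ball with $0<\norm{A}_{L^p(B)}<\infty$. If $w_h-W_h\to0$ in $L^p((1,2)\times B)$ along a sequence $h\to0$, then $g_0=0$ and $g_1=2\lambda$.
\end{proposition}

This implies Theorem \ref{thm:log}. For $d\ge2$ we have $p\le2$, and H\"older's inequality verifies the hypotheses. For $d=1$, \eqref{oneD} bounds $w_h$ in $L^q((1,2)\times\R)$ along a sequence. Then $A\in L^q$ by Fatou's lemma, and we interpolate between $L^2$ and $L^q$.

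\begin{lemma}\label{lem:avg}
Let $B$ be a ball, and let $K:\C\to\C$ be continuous with $\sup_\theta|K(e^{i\theta}A)|\in L^1(B)$. Put $K_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}K(e^{i\theta}z)\,d\theta$. For $n\in\Z$ and bounded measurable $\eta(t,y)$,
\[
 \lim_{h\to0}\int_B\Big|\int_1^2\eta\,\big(e^{-in\vartheta_h}K(e^{i\vartheta_h}W_h)-K_n(W_h)\big)\,dt\Big|\,dy=0 .
\]
\end{lemma}

\begin{proof}
By dominated convergence we may fix $y\ne0$. Approximate $\theta\mapsto K(e^{i\theta}A(y))$ uniformly by trigonometric polynomials. The mode $e^{in\theta}$ contributes nothing to the difference. A mode $e^{ij\theta}$ with $j\ne n$ contributes a unimodular constant times
\[
 \int_1^2\eta(t,y)\,t^{-ij\lambda a(y)}e^{i(j-n)t|y|^2/h}dt,
\]
which tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Continuity and homogeneity give $|F(z)-F(z')|\le\eps|z'|^p+C_\eps|z-z'|^p$ for every $\eps>0$. Hence
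\begin{equation}\label{L1}
 F(e^{i\vartheta_h}w_h)-F(e^{i\vartheta_h}W_h)\to0\quad\text{in }L^1((1,2)\times B).
\end{equation}
In the notation of Lemma \ref{lem:avg}, $F_0(z)=g_0|z|^p$ and $F_1(z)=g_1|z|^{p-1}z$. Apply the lemma with $n=0$, to $K(z)=z$ and to $K=F$. On the region $\{1<t<2,\ x/2t\in B\}$ we get $u_h\to0$ and $F(u_h)\to g_0\rho^p$ in distributions. So \eqref{eq:uh} gives $g_0=0$.

We turn to $g_1$. As $u_+$ is rough, $f_h$ may oscillate so fast that the Laplacian in \eqref{eq:w} is not negligible. We separate it from the other terms by its different dependence on $t$.

For complex valued $\eta\in C_c^\infty(1,2)$ set $E_j(b)=\int\eta(t)t^{-j-i\lambda b}dt$. Let $\psi_h$ be supported in a fixed compact subset of $B$, with $\psi_h$ and $h\Delta\psi_h$ bounded in $L^\infty$. By mollification, $\eta(t)\psi_h(y)$ is an admissible test function in \eqref{eq:w}. Using \eqref{L1} and Lemma \ref{lem:avg} with $n=1$, we obtain
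\begin{equation}\label{moment}
 \int_Bf_h\Big\{\Big(\lambda-\frac{g_1}2\Big)aE_1(a)\psi_h+\frac14E_2(a)\,h\Delta\psi_h\Big\}dy\to0 .
\end{equation}

Choose a ball $B'\Subset B$ on which $A$ is not a.e.\ zero, and $a_0>0$ in the essential range of $a$ on $B'$. For $0<\eps<a_0/2$, the set $S=\{y\in B':|a(y)-a_0|<\eps\}$ has positive measure. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B'$, and set
\[
 b_h=\mathbf 1_S\,\overline{f_h}/|f_h|,\qquad \psi_h=\chi\,(1-h\Delta)^{-1}b_h .
\]
The kernel of $(1-h\Delta)^{-1}$ is a positive approximate identity, and its gradient has $L^1$ norm $O(h^{-1/2})$. Thus $|\psi_h|\le1$, $\psi_h\to0$ in measure on $B\setminus S$, and
\[
 h\Delta\psi_h=\psi_h-b_h+O(h^{1/2})\quad\text{in }L^\infty .
\]
Since $A+aA\in L^1(B)$, the set $B\setminus S$ contributes $o(1)$ to \eqref{moment}. Put
\[
 X_h=\int_Sf_h\psi_h\,dy,\qquad Y=\int_Sf_hb_h\,dy=\int_SA\,dy>0.
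\]
Then \eqref{moment} reads
\[
 \Big(\lambda-\frac{g_1}2\Big)a_0E_1(a_0)X_h+\frac14E_2(a_0)(X_h-Y)=O(\eps)Y+o(1),
\]
where the constant in $O(\eps)$ is independent of $\eps$ and $h$.

The functions $t^{-1-i\lambda a_0}$ and $t^{-2-i\lambda a_0}$ are linearly independent. So we can choose $\eta$, independently of $\eps$, to make $(E_1(a_0),E_2(a_0))$ equal to $(0,1)$, and again to make it $(1,0)$. This gives
\[
 X_h=Y+O(\eps)Y+o(1),\qquad \Big(\lambda-\frac{g_1}2\Big)a_0X_h=O(\eps)Y+o(1).
\]
Let $h\to0$, divide by $Y$, and let $\eps\to0$. We conclude that $g_1=2\lambda$.
\end{proof}

\begin{remark}
For $d\ge2$, Theorem \ref{thm:log} remains true if one adds to $V_\lambda$ any wave whose mass concentrates, in the variable $x/2t$, at finitely many points. Indeed, we may choose $B$ away from these points. Sums of finitely many solitary waves are examples; compare \cite{MN} for the gauge invariant case.
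\end{remark}

\begin{remark}
The proof of $g_0=0$ uses only that $e^{in\vartheta_h}(W_h/|W_h|)^n$ tends weakly to zero on $\{A>0\}$ for each $n\ne0$. That conclusion of Theorem \ref{thm:log} therefore also holds for all profiles $V_\phi$ admitted in \cite[Theorem 3.5]{MM2}.
\end{remark}

\section{Proof of Theorem \ref{thm:side}}

We apply the test function method, used for \eqref{NLS} in \cite{IW,MM2,MS}, to the rescaled equation.

\begin{proof}
For $0\le\chi\in C_c^\infty(\Omega)$, equation \eqref{eq:uh} gives
\begin{equation}\label{test}
 \int\chi\Re(\bar cF(u_h))\,dZ=\Re\Big(\bar c\int u_h(-i\pa_t\chi+h\Delta\chi)\,dZ\Big).
\end{equation}

(i) Let $\chi$ be supported in $1<t<2$. By \eqref{conv} and Lemma \ref{lem:avg} with $K(z)=z$, the right side of \eqref{test} tends to zero. Now let $K=\min\{1,\Re(\bar cF)\}$, which is bounded, continuous and nonnegative. The left side of \eqref{test} is at least
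\[
 \iint(2t)^{\frac d2-1}\chi(t,2ty)K(e^{i\vartheta_h}w_h)\,dydt .
\]
Since $w_h-W_h\to0$ in measure and $|W_h|=A$, Lemma \ref{lem:avg} shows that this tends to
\[
 \iint(2t)^{\frac d2-1}\chi(t,2ty)K_0(A(y))\,dydt .
\]
We have $K_0(A)>0$ wherever $A>0$, and $\chi$ is arbitrary. Hence $u_+=0$.

(ii) Here $\Re(\bar cF(z))\ge c_0|z|^p$ with $c_0>0$, and \eqref{h1} holds. Take $\chi=\eta(t)\psi(x)$ with $\eta,\psi\ge0$. Fatou's lemma and \eqref{test} yield
\[
 c_0\iint\eta\psi\rho^p\,dxdt\le\int|\eta'(t)|\int\psi(x)\rho(t,x)\,dx\,dt .
\]
The dilates $\rho(t)$ tend weakly to zero in $L^2$ both as $t\to0$ and as $t\to\infty$. Choose $\eta$ supported in $[\eps,2/\eps]$, equal to one on $[2\eps,1/\eps]$, with $\norm{\eta'}_{L^1}=2$. The right side then tends to zero with $\eps$. Hence $\rho=0$, that is, $u_+=0$.
\end{proof}

\end{document}
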